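# Edge transport in zigzag phosphorene nanoribbons with a finite density of point defects: a non-perturbative Green's function method

Claude

*Autonomous unpublished manuscript*

**Abstract.** An impurity below the outermost row of a zigzag phosphorene edge is known to leave the top of the quasi-flat band, $E=0$, transparent. We determine what remains of this effect when a finite fraction of the atoms, at all depths, carry a random potential of finite strength. Without projecting on the edge band or expanding in any hopping integral or in the potential, we reduce the disordered half-plane to a product of $2\times2$ matrices. If the sites carrying the $E=0$ state are clean, the localization length diverges as $1/|E|$. The energy-integrated transmittance of a sample of length $L$ is then self-averaging and decays as $1/L$. Both coefficients are obtained exactly in terms of two zero-energy constants. For finite ribbons we prove a lower bound of order $1/L$. For a single defect we find an even–odd rule caused by the hopping $t_5$.

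## I. INTRODUCTION

Phosphorene, the monolayer of black phosphorus, is a semiconductor with a puckered and strongly anisotropic honeycomb lattice. Its low-energy bands are described by five hopping integrals [1]. Zigzag phosphorene nanoribbons (zPNRs) support a quasi-flat edge band inside the gap [2], so that each edge acts as a one-dimensional wire.

Defects in this wire have been studied numerically for vacancies [3] and dopants [4]. Amini and Soltani [5] calculated the transmittance for one impurity analytically. They found that an impurity on the outermost row blocks the channel at $E=0$, whereas one on the next row of the same sublattice does not. Their method was extended to two defects [6] and to the Fano resonances of one or two vacancies [7,8]. These analytical treatments set $t_3=t_5=0$, keep $t_4$ to first order, and retain only the edge band and, where needed, the vacancy states.

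A real sample contains a number of defects proportional to its length, and a disordered wire normally becomes exponentially insulating. In this paper we ask whether the transparency found in Ref. [5] survives in that regime. We show that it does, and that it produces a phase-coherent current proportional to $1/L$. To our knowledge, no analytical result for this channel at finite defect density was available.

The mechanism is related to that of the random-mass harmonic chain, whose inverse localization length vanishes as the squared frequency [9] and whose heat current decays algebraically [10]. A protected energy also occurs in the random-dimer model [11]. The diffusion limit of transfer matrices and the decorrelation of different frequencies are classical ideas for one-dimensional media [12–14], and we use them below. The new elements are the exact reduction of a two-dimensional disordered edge to such a problem and the transport laws that follow.

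Section II develops the formalism. Section III derives the transport laws and discusses $t_3$ and $t_5$. Section IV concludes.

## II. MODEL AND FORMALISM

We label sites by $(x,m)$, where $x\in\frac12\mathbb Z$ runs along the edge and $m\ge0$ numbers the zigzag chains. A site belongs to sublattice $A$ if $2x+m$ is even and to $B$ otherwise. The two rows of chain $m$ are called $A_m$ and $B_m$, so $A_0$ is the outermost row. The clean Hamiltonian $H$ has the following bonds [1], with all energies in eV.

| Hopping | Value | Bond |
|---|---|---|
| $t_1$ | $-1.220$ | $(x,m)$ to $(x\pm\frac12,m)$ |
| $t_2$ | $3.665$ | $B(x,m)$ to $A(x,m+1)$ |
| $t_3$ | $-0.205$ | $B(x,m)$ to $A(x\pm\frac12,m+2)$ |
| $t_4$ | $-0.105$ | $(x,m)$ to $(x\pm\frac12,m+1)$ |
| $t_5$ | $-0.055$ | $A(x,m)$ to $B(x,m+1)$ |

*Model I* has $t_3=t_5=0$, as in Ref. [5]. *Model II* keeps all five hoppings. Defects are described by an on-site potential $V$.

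Cell $j$ consists of the columns $x=j-\frac12$ and $x=j$. The sample occupies cells $1,\dots,L$ between clean leads, and its transmittance per spin is $T_L(E)$. The letter $C$ denotes positive constants independent of $L$, $E$ and the defect configuration.

### A. Semi-infinite phosphorene

#### 1. Clean semi-infinite phosphorene

Let $\beta=-t_5/t_2$, which is $0$ in model I and $0.015$ in model II. For integer $n$ define the unit vector

$$\phi_n=\sqrt{1-\beta^2}\sum_{j\ge0}\beta^j|n,2j\rangle .\tag{1}$$

The $t_2$ and $t_5$ terms together annihilate $\phi_n$. The other bonds give $H\phi_n=\chi_{n-1/2}+\chi_{n+1/2}$, where

$$\chi_x=\sqrt{1-\beta^2}\sum_{j\ge0}\beta^j\big[(t_1+\beta t_3)|x,2j\rangle+(1+\beta)t_4|x,2j+1\rangle\big].\tag{2}$$

Hence $\sum_n(-1)^n\phi_n$ is an exact zero-energy state. We call the sites in its support *protected*. They form the row $A_0$ in model I and the rows $A_0,A_2,A_4,\dots$ in model II.

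Let $H'$ be $H$ with the row $A_0$ deleted. Every remaining site belongs to exactly one $t_2$ bond. Therefore $H'=t_2\Sigma-\Xi$, where $\Sigma$ swaps the two ends of each such bond and $\Xi$ is symmetric with non-negative entries. The row sums of $\Xi$ are at most $t_2-\Delta$, with

$$\Delta=t_2-2|t_1|-2|t_3|-4|t_4|-|t_5| .\tag{3}$$

This is $0.805$ in model I and $0.340$ in model II. The Neumann series then shows that $\|H'^{-1}\|\le1/\Delta$ and that $H'^{-1}$ has non-negative entries.

For Bloch waves $e^{ikx}$, the bonds between adjacent columns acquire a factor $c=2\cos(k/2)$. For $|k|\le\pi$ we have $c\ge0$, so the same statements hold for $H'(k)$. All entries of $\chi$ have the same sign, and the first term of the series gives

$$K(k):=\chi^TH'(k)^{-1}\chi\ \ge\ 2t_1t_4/t_2>0.0699 .\tag{4}$$

At $k=\pi$ the columns decouple. The vector $y=H'(\pi)^{-1}\chi$ has the components

$$y(A_{2j+1})=\sqrt{1-\beta^2}\,(j+1)\beta^j\,\frac{t_1+\beta t_3}{t_2},\qquad y(B_{2j})=\frac{\beta^j(1+\beta)t_4}{t_2\sqrt{1-\beta^2}},\tag{5}$$

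and no others. Consequently

$$D:=K(\pi)=\frac{2t_4(t_1+\beta t_3)}{t_2+t_5},\tag{6}$$

which is $0.0699$ in model I and $0.0711$ in model II.

Eliminating $H'(k)$ from $H(k)$ leaves a Schur complement proportional to $-c^2K(k)$. Thus $H(k)$ is invertible except at $k=\pi$ (mod $2\pi$), where zero is a simple isolated eigenvalue. With $k=\pi+q$, this eigenvalue continues analytically to

$$E=-Dq^2+O(q^4).\tag{7}$$

Exactly one channel is therefore open at small negative $E$. Its speed is $v=2Dq+O(q^3)$.

Reversing the sign of $c$ is equivalent to reversing the sign of the wave function on the half-integer columns. The Bloch wave, normalized per cell, can hence be written as

$$\psi_{\pm q}=\psi^c_E\pm iq\,\psi^s_E,\tag{8}$$

with $\psi^c_E,\psi^s_E$ analytic in $E$ and real for real $E$. Here $\psi^c_0=\sum_n(-1)^n\phi_n$.

#### 2. Lattice Green's function

We call $V$ *admissible* if it vanishes on the protected sites and its values lie in

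$$[-0.80,\ 0.20]\ \ \text{(model I)},\qquad[-0.33,\ 0.09]\ \ \text{(model II)}.\tag{9}$$

For comparison, the clean edge band of model I is about $0.28$ wide.

Every wave function has a unique decomposition $\psi=\sum_n(-1)^nu_n\phi_n+\eta$, with $\eta=0$ on $A_0$. Put $(\nabla u)_{n+1/2}=u_{n+1}-u_n$, and let $X$ map the unit vector at $n+\frac12$ to $(-1)^{n+1}\chi_{n+1/2}$. Since $V\phi_n=0$, the quadratic form of $H+V$ in the variables $(u,\eta)$ is

$$\begin{pmatrix}0&\nabla^TX^T\\X\nabla&H'+V\end{pmatrix}.\tag{10}$$

By Eqs. (3) and (9), $R_V=(H'+V)^{-1}$ is uniformly bounded. The Schur complement of Eq. (10) is

$$-\nabla^TK_V\nabla,\qquad K_V=X^TR_VX.\tag{11}$$

The disorder thus acts on the edge channel only through the gradient of $u$.

We next show that $K_V$ is uniformly positive. Let $v_+$ be the upper end of the interval (9). Raising $V$ linearly to the constant $v_+$ keeps $H'+V$ invertible, and $dR=-R\,dV\,R\le0$ along the way. Hence $K_V\ge K_{v_+}$. The resolvent identity gives

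$$K_{v_+}(k)\ge K(k)-\frac{v_+\Delta}{\Delta-v_+}\,\|H'(k)^{-1}\chi\|^2 .\tag{12}$$

The entries of $|H'(k)^{-1}\chi|$ increase with $c$, so it suffices to bound the norm at $k=0$.

Take the trial vector $F(A_m)=\alpha^m$, $F(B_m)=\alpha'\alpha^m$. It satisfies $H(0)F\ge0$ off the row $A_0$ provided that

$$\begin{aligned}t_2\alpha+2t_1+2t_3\alpha^2+t_5/\alpha+2t_4\alpha'(\alpha+1/\alpha)&\ge0,\\ \alpha'(t_2+2t_1\alpha+2t_3/\alpha+t_5\alpha^2)+2t_4(1+\alpha^2)&\ge0.\end{aligned}$$

These inequalities hold for $(\alpha,\alpha')=(0.7,0.17)$ in model I and $(0.8,0.32)$ in model II.

The vector $(\phi-2H'(0)^{-1}\chi)/\sqrt{1-\beta^2}$ equals $1$ on $A_0$ and is annihilated by $H(0)$ off that row. Positivity of $H'(0)^{-1}$ implies that it lies below $F$. Therefore

$$\|H'(k)^{-1}\chi\|^2\le\frac{\alpha^2+\alpha'^2}{4(1-\alpha^2)},$$

which is below $0.255$ and $0.516$ in the two models. The subtracted term in Eq. (12) is then below $0.068$ and $0.064$. By Eq. (4), $M_V=K_V^{-1}$ is uniformly bounded and positive.

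Let $\mathcal H_\kappa$ be the space of functions for which $e^{-\kappa x}\psi$ is square summable. Conjugation by $e^{\kappa x}$ changes $H'$ by $O(\kappa)$ in norm, and hence also $R_V$, $K_V$ and $M_V$ (the Combes–Thomas argument [15]). For a fixed small $\kappa>0$, these operators are thus uniformly bounded on $\mathcal H_{\pm\kappa}$ and $\mathcal H_{\pm\kappa/2}$. In particular, their kernels decay exponentially along the edge.

On the same spaces, $\nabla$ and $\nabla^T$ are inverted by summing from the left (sign $+$) or from the right (sign $-$). Equations (10) and (11) therefore invert $H+V$. A Neumann series extends the inversion to all complex $|E|\le E_0$, with $E_0$ independent of $V$.

We obtain two Green's functions $G^\pm_V=(H+V-E)^{-1}$, analytic in $E$. Their blocks between columns $x$ and $x'$ obey

$$\|G_V^\pm(x,x')\|\le Ce^{\pm\kappa'(x-x')}\quad(\kappa'=\kappa,\ \kappa/2),\qquad (G_V^+)^T=G^-_V.\tag{13}$$

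At $E=0$, between unprotected sites, both reduce to the symmetric kernel

$$R_V-R_VXM_VX^TR_V.\tag{14}$$

For $V=0$, the two Green's functions are Fourier integrals along $\operatorname{Im}q=\mp\kappa$. For small $\kappa$ and $E_0$, the only poles between these lines are $\pm q(E)$, and they have $|\operatorname{Im}q|\le\kappa/4$. Their residues give

$$G_0^+-G_0^-=\Psi J\Psi^T,\qquad\Psi=\sqrt{2/v}\,(\psi^c_E,\ q\psi^s_E),\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.\tag{15}$$

#### 3. Semi-infinite phosphorene with defects

Let $V$ occupy finitely many columns, and let $\hat t_V=V-VG_V^+V$ be its transition matrix [16]. The solutions $\Psi_V^\pm=(1-G_V^\pm V)\Psi$ approach $\Psi$ at $x\to\mp\infty$. Inserting Eq. (15) into $\Psi_V^+=\Psi-G_0^+\hat t_V\Psi$ gives

$$\Psi_V^+=\Psi_V^-\Pi_V,\qquad\Pi_V=1-J\Psi^T\hat t_V\Psi.\tag{16}$$

Thus $\Pi_V$ is the exact transfer matrix, including all virtual bulk states. It is real, and current conservation gives $\det\Pi_V=1$. With $\|\cdot\|$ the Frobenius norm, the transmittance is [14]

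$$T=\frac1{1+\lambda(\Pi_V)},\qquad\lambda(h)=\frac{\|h\|^2-2}4 .\tag{17}$$

Now add the potential $W$ of one more cell at the right end. The resolvent identity gives

$$\hat t_{V+W}-\hat t_V=(1-VG_V^+)(W-WG^+_{V+W}W)(1-G_V^+V).$$

Combining this with Eqs. (13) and (16), we find

$$\Pi_{V+W}=(1-J\Gamma)\Pi_V,\qquad\Gamma=(\Psi_V^-)^T(W-WG^+_{V+W}W)\Psi_V^- .\tag{18}$$

Place the origin in the new cell. Then $\Gamma$ is defined even if $V$ fills the whole left half of the system, and it depends only weakly on distant cells. Indeed, if $V$ and $\tilde V$ differ only at $x\le-r$, then

$$\Psi^-_V-\Psi^-_{\tilde V}=-G_V^-(V-\tilde V)\Psi^-_{\tilde V}.$$

Here $\|G_V^-(0,x)\|\le Ce^{-\kappa|x|}$, while $\Psi_{\tilde V}^-$ grows at most as $e^{\kappa|x|/2}$. The difference at the origin is therefore $O(e^{-\kappa r/2})$. The resolvent identity and the two weights in Eq. (13) give the same estimate for $G^+_{V+W}$.

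We call a bounded function of the current and earlier cells *quasi-local* if its dependence on distant cells decays exponentially in this way. After the explicit factors of $q$ and $v$ in Eq. (15) are removed, the estimates are uniform for complex $E$. By Cauchy's formula, the Taylor coefficients of $\Gamma$ are quasi-local as well.

Since $V\psi_0^c=W\psi^c_0=0$, the first column of $W\Psi_V^-$ carries an extra factor $E$. It follows that

$$\Gamma_{11}=O(q^3),\qquad\Gamma_{12},\Gamma_{21}=O(q^2),\qquad\Gamma_{22}=q\delta+O(q^3),$$

where $\delta$ is independent of $E$.

Moving the origin by one cell multiplies the coefficients of $\Psi$ by $e^{-qJ}$, up to an irrelevant sign. Hence, up to a rotation that does not affect $T_L$, the transfer matrix of the sample is $g_L=\Lambda_L\cdots\Lambda_1$, with

$$\Lambda_j=(1-J\Gamma_j)e^{-qJ}=1-qJ+q\delta_jN+q^2B_j+O(q^3),\qquad N=\begin{pmatrix}0&1\\0&0\end{pmatrix}.\tag{19}$$

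The coefficients $\delta_j$ and $B_j$ are quasi-local, and the remainder is uniform. This is an expansion in the wave number only.

To identify $\delta_j$, put $\mathfrak m(V)=\sum_j\delta_j$. By Eq. (16), $\mathfrak m(V)=(\psi_0^s)^T\hat t_V\psi^s_0/D$ at $E=0$. The zero-energy solution that equals $\psi_0^s$ at the far left equals $\psi_0^s+\mathfrak m\,\psi_0^c$ at the far right.

Let $\mathbf 1$ denote the constant sequence. For $\psi_0^s$ itself we have $\nabla u=\mathbf 1$ and $X^T\eta=-D\mathbf 1$. The first row of Eq. (10) keeps $X^T\eta$ constant through the sample. The second row then gives $\nabla u=DM_V\mathbf 1$. Therefore

$$\mathfrak m(V)=\sum_x\big[D(M_V\mathbf 1)_x-1\big],\qquad\frac{\partial\mathfrak m}{\partial V_i}=D\,(R_VXM_V\mathbf 1)_i^2 .\tag{20}$$

We call $\mathfrak m$ the excess mass of the sample.

#### 4. Disorder average

Let the $V_i$ be independent and admissible, with distributions that depend only on the row. We assume that zero lies in the support of every distribution and that the potential on $A_1$ is not deterministic. This includes random alloys and box disorder extending to arbitrary depth.

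Let $\mathcal F_j$ denote the disorder in the cells up to $j$, and let $\bar\delta$ be the stationary mean of $\delta_j$. Following Gordin [17], set

$$b_j=\sum_{i>j}\langle\delta_i-\bar\delta\,|\,\mathcal F_j\rangle,\qquad d_j=\delta_j-\bar\delta+b_j-b_{j-1}.$$

Both are quasi-local, and $\langle d_j|\mathcal F_{j-1}\rangle=0$. The excess mass of $L$ cells is $\mathfrak m_L=L\bar\delta+\sum_jd_j+O(1)$. Hence the limits

$$\mu=1+\lim_{L\to\infty}\frac{\langle\mathfrak m_L\rangle}L=1+\bar\delta,\qquad\sigma^2=\lim_{L\to\infty}\frac{\operatorname{Var}\mathfrak m_L}L\tag{21}$$

exist, and $\sigma^2$ is the stationary mean of $d_j^2$.

Both constants are positive. By Eq. (20) and exponential decay, $L+\mathfrak m_L$ equals $D\sum_{x,x'}(M_V)_{xx'}+O(1)$, where the sum runs over the sample. Since $M_V\ge1/\|K_V\|$, we have $\mu>0$.

For $\sigma^2$, take a site $i$ on $A_1$. The derivative in Eq. (20) is non-negative, and at $V=0$ it equals $y(A_1)^2/D>0$. It is continuous under pointwise convergence of admissible potentials, by strong convergence of the resolvents and their uniform decay. It therefore stays bounded away from zero when $V$ is small on a fixed finite neighborhood of $i$, which has positive probability.

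Thus $\langle\mathfrak m_L|V_i=t\rangle$ is non-decreasing in $t$, with a slope bounded below near $t=0$. Its variance is bounded below uniformly in $i$ and $L$. These $L$ conditional means are independent, and their variances sum to at most $\operatorname{Var}\mathfrak m_L$. Hence $\sigma^2>0$.

Now let $P=\operatorname{diag}(\mu^{-1/4},\mu^{1/4})$, so that $P(-J+\bar\delta N)P^{-1}=-\sqrt\mu J$. Define

$$Z_j=e^{jq\sqrt\mu J}\,(1+qb_jN/\sqrt\mu)\,Pg_jP^{-1}.\tag{22}$$

Equation (19) becomes

$$Z_j=\big(1+qd_jN_j+q^2B_j'+O(q^3)\big)Z_{j-1}.\tag{23}$$

Here $N_j$ and $B'_j$ are the conjugates of $N/\sqrt\mu$ and of a quasi-local matrix by the rotation $e^{(j-1)q\sqrt\mu J}$. The matrix $B'_j$ is traceless because all determinants equal one.

For a traceless matrix $Q$ write $\partial_Qf(h)=\frac d{dt}f(e^{tQ}h)|_{t=0}$. With the Pauli matrices $\tau_x,\tau_z$, put $\Omega=(\partial_{\tau_x}^2+\partial_{\tau_z}^2)/4$. This operator commutes with $\partial_J$. On functions of $\lambda$ it is the single-channel diffusion operator $\partial_\lambda\,\lambda(1+\lambda)\,\partial_\lambda$ [12,14].

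We follow either one wave number $q$, or two wave numbers $q_1,q_2$ that are fixed distinct multiples of $q$. In the second case $Z_j$ denotes the pair of matrices for the same sample. Let $w=1$, or, for one wave number, $w=(1+\lambda)^{-1/2}$. Suppose that the derivatives of $f$ of orders one to three are bounded by a fixed multiple of $w$.

We claim that for every $\varepsilon>0$ there is $A$ such that, for $\ell=\lceil A/q\rceil$ and all small $q$,

$$\big|\langle f(Z_{j+\ell})|\mathcal F_j\rangle-f(Z_j)-\ell\,\mathcal Lf(Z_j)\big|\le\varepsilon q^2\ell\,w(Z_j).\tag{24}$$

The generator is

$$\mathcal L=\sum_a2\gamma_0(q_a)\,\Omega_a+\frac{\sigma^2}{8\mu}\Big(\sum_aq_a\partial_{J,a}\Big)^2+\zeta\sum_aq_a^2\partial_{J,a},\qquad\gamma_0(q)=\frac{\sigma^2q^2}{8\mu},\tag{25}$$

where $\zeta$ is a constant.

To prove this, let $Y=Z_{j+\ell}Z_j^{-1}$. All partial products in the block, and their inverses, are bounded by $Ce^{CA}$. Since the $d_i$ are bounded martingale differences, Burkholder's inequality shows that each partial product differs from $1$ by $O(q^{1/2})$ in $L^4$. Inserting this back into Eq. (23) gives, conditionally on $\mathcal F_j$,

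$$\begin{aligned}\langle Y-1\rangle&=q^2\textstyle\sum_i\langle B_i'\rangle+O(q^{3/2}),\\ \langle(Y-1)^{\otimes2}\rangle&=q^2\textstyle\sum_i\langle d_i^2\rangle\,N_i\otimes N_i+O(q^{3/2}),\\ \langle\|Y-1\|^3\rangle&=O(q^{3/2}).\end{aligned}$$

For two wave numbers, each block of the pair carries its own $q_a$. The constants in these errors depend on $A$. By quasi-locality, replacing the conditional means by stationary ones costs only $O(q^2)$.

Each $N_i$ equals $(\tau_i-J)/(2\sqrt\mu)$, where $\tau_i$ is a unit vector rotating in the plane of $\tau_x,\tau_z$. The oscillating terms in the sums have frequencies proportional to $q_a$ or $q_1\pm q_2$. They contribute $O(q)$, with a constant independent of $A$.

The non-oscillating part of $B_i'$ is a multiple of $J$. Since $N_i^2=0$, Taylor's formula turns the non-oscillating terms into $\ell\mathcal Lf$. The total error relative to $q^2\ell w$ is $O(1/A)+O_A(q^{1/2})$, which proves Eq. (24).

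### B. Finite zPNR

Consider model I with $N_z$ chains. The protected rows are now $A_0$ and $B_{N_z-1}$. Deleting both again leaves a lattice covered by $t_2$ bonds. Equations (10) and (11) hold with a two-component $u$.

By the Neumann series, the $2\times2$ matrix $K_{v_+}(k)$ tends uniformly to the half-plane value times the identity as $N_z\to\infty$. Hence $K_V$ is uniformly positive for all $N_z$ above some $N_0\ge3$, and Eqs. (13) and (14) follow as before. We fix such a width.

Put $q=\sqrt{|E|/D}$. Since $K(\pi)$ is $D$ times the identity, analytic perturbation theory [18] gives two right- or left-moving Bloch waves with wave numbers $\pi+q+O(q^2)$, together with their complex conjugates. Normalize the two waves to equal flux. Then combine them by a constant unitary matrix so that at $q=0$ they reduce to the two real protected states.

The first-order term of each combination solves $H\psi=0$ and has $u_n=in+\text{const}$ on its own edge. It is therefore $i\psi_0^s$ plus protected states. The real parts thus vanish to order $q^2$ on unprotected sites, as in Sec. II A 3.

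Equations (15), (16) and (18) now hold with $4\times4$ matrices, analytic in $q$, and give

$$\Lambda_j=1+q\begin{pmatrix}0&1+\delta_j\\-1&0\end{pmatrix}+O(q^2).\tag{26}$$

The $2\times2$ matrix $\delta_j$ is quasi-local, and it is symmetric by Eq. (14). The matrix form of Eq. (20) shows that $\mu=1+\bar\delta$ is positive definite.

## III. RESULTS AND DISCUSSION

### A. Results for semi-infinite zPNR

For a fixed admissible sample of finite length, Eqs. (16) and (17) give

$$T(E)=1-\frac{\mathfrak m(V)^2}{4D}|E|+O(E^2).\tag{27}$$

The transparency found in Ref. [5] therefore holds for any number of defects. We now let the length grow.

*Localization length.* For small $q$, the limit $\gamma=-\lim(2L)^{-1}\ln T_L$ exists almost surely. For a stationary sequence $\Lambda_j$ this is the Furstenberg–Kesten theorem [19]. The clean left lead changes $\Lambda_j$ by $O(e^{-\kappa j/2})$, while products of $j$ factors grow at most as $e^{Cqj}$. It therefore changes $g_L$ only by a convergent invertible right factor.

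By Eq. (22), $-\ln T_L=\ln[1+\lambda(Z_L)]+O(1)$. The function $f=\ln(1+\lambda)$ has bounded derivatives and satisfies $\Omega f=1$, $\partial_Jf=0$. Summing Eq. (24) over blocks gives $\gamma/\gamma_0\to1$ as $q\to0$.

Next take $f=w=(1+\lambda)^{-1/2}$, for which $\Omega f\le-f/4$. Iterating Eq. (24) with small $\varepsilon$, and using $T_L\le Cf(Z_L)$, gives

$$\langle T_L(E)\rangle\le Ce^{-\gamma_0L/3}\tag{28}$$

for all $L$ and $-E_0<E<0$, after decreasing $E_0$ if necessary.

*Integrated transmittance.* Introduce $s=2\gamma_0L$, so that

$$|dE|=\frac{4D\mu}{\sigma^2L}\,[1+O(q^2)]\,ds.$$

By Eq. (28) and Minkowski's inequality, the part $s>s_0$ of $\int T_L\,ds$ has mean-square norm at most $Ce^{-s_0/12}$. We may therefore restrict $s$ to a bounded interval.

Equation (22) gives $T_L=\mathsf t(e^{-\theta J}Z_L)+O(q)$, where

$$\mathsf t(h)=\frac1{1+\lambda(P^{-1}hP)},\qquad\theta=q\sqrt\mu L=\frac{2\mu}\sigma\sqrt{sL}.$$

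All derivatives of $\mathsf t(e^{-\theta J}\,\cdot\,)$ are bounded uniformly in $\theta$.

The operator $\mathcal L$ generates a linear matrix stochastic equation, whose moments are finite. Hence $e^{t\mathcal L}$ preserves the boundedness of derivatives for $t=O(q^{-2})$. Apply Eq. (24) to $e^{(L-j)\mathcal L}f$ and sum over blocks. The last incomplete block costs $O(q^{1/2})$, and we obtain

$$\langle f(Z_L)\rangle=(e^{L\mathcal L}f)(1)+o(1),$$

uniformly over bounded $f$ with given bounds on four derivatives.

Thus $\langle T_L(s)\rangle$, and $\langle T_L(s)T_L(s')\rangle$ for $s\ne s'$, equal up to $o(1)$ fixed smooth periodic functions of the phases $\theta,\theta'$. On integration over $s$ and $s'$, the Riemann–Lebesgue lemma replaces these functions by their phase averages.

This replaces $\mathsf t$ by its average $\bar{\mathsf t}$ over left rotations, which is annihilated by $\partial_J$. Only the operators $\Omega_a$ then act in Eq. (25). The two averaged moments become $p(s)$ and $p(s)p(s')$, with $p(s)=(e^{s\Omega}\bar{\mathsf t})(1)$. The variance therefore vanishes, and $\int T_L\,ds$ converges in mean square to $\int_0^\infty p(s)\,ds$.

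To evaluate this integral, put

$$\Phi(\lambda)=\int_\lambda^\infty\frac{\ln(1+t)}{t(1+t)}\,dt .$$

Then $\Omega\Phi=-1/(1+\lambda)$ and $\Phi(0)=\pi^2/6$. Let $\bar\Phi(h)$ be the average of $\Phi(\lambda(P^{-1}e^{\theta J}hP))$ over $\theta$.

On functions invariant under left rotations, $\Omega$ coincides with the Casimir operator $\Omega-\partial_J^2/4$, which commutes with left and right multiplication. Hence $\Omega\bar\Phi=-\bar{\mathsf t}$. Also $\bar\Phi\le C(1+\lambda)^{-1/2}$, so $e^{s\Omega}\bar\Phi\to0$ as $s\to\infty$. It follows that

$$\int_0^\infty p\,ds=\bar\Phi(1)=\frac1\pi\int_0^\pi\Phi(a\sin^2\theta)\,d\theta,\qquad a=\frac{(\mu-1)^2}{4\mu}.$$

Write $a=4\rho/(1-\rho)^2$ with $0\le\rho<1$. The substitution $\tan\theta'=\sqrt{1+a}\tan\theta$ gives

$$\frac1\pi\int_0^\pi\frac{\ln(1+a\sin^2\theta)}{1+a\sin^2\theta}\,d\theta=\frac{2\ln(1+\rho)}{\sqrt{1+a}} .$$

Therefore $d\bar\Phi(1)/d\rho=-2\ln(1+\rho)/\rho$, which integrates to a dilogarithm. We have proved our main result.

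**Theorem 1.** *Consider model I or II with the disorder of Sec. II A 4, and let $D,\mu,\sigma^2$ be given by Eqs. (6), (20) and (21). There is $E_0>0$ such that, for $-E_0<E<0$, the inverse localization length exists almost surely and satisfies*

$$\gamma(E)=\frac{\sigma^2}{8D\mu}\,|E|\,[1+o(1)]\qquad(E\to0^-).\tag{29}$$

*For every $0<E_1\le E_0$, in mean square as $L\to\infty$,*

$$L\int_{-E_1}^0T_L(E)\,dE\ \longrightarrow\ \frac{4D\mu}{\sigma^2}\Big[\frac{\pi^2}6+2\operatorname{Li}_2(-\rho)\Big],\qquad\rho=\Big(\frac{\sqrt\mu-1}{\sqrt\mu+1}\Big)^2.\tag{30}$$

The bracket is positive. The parameter $\rho$ is the reflectance of a junction between the clean lead and a uniform channel of relative mass $\mu$.

Multiplied by $2e/h$, the integral in Eq. (30) is the zero-temperature Landauer current for the bias window $(-E_1,0)$. Although the transmittance decays exponentially at each fixed energy in this window, the current falls only as $1/L$. It is carried by an interval of width $O(1/L)$ below the band top. To leading order it is independent of $E_1$ and of the sample.

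As an example, let a fraction $n\ll1$ of the row $A_1$ carry an admissible potential $U$, with single-defect excess mass $\mathfrak m_1$ given by Eq. (33) below. Then $\delta_j$ vanishes in unoccupied cells and tends to $\mathfrak m_1$ for isolated defects. The covariances between different cells sum to $O(n^2\ln n)$. Hence $\mu=1+O(n)$ and $\sigma^2=n\mathfrak m_1^2+o(n)$. The limit in Eq. (30) becomes $2\pi^2D/(3n\mathfrak m_1^2)$ to leading order in $n$.

### B. Results for finite zPNR

Apply the transformation (22) to Eq. (26), with the matrix $\mu$ and the matrix version of $b_j$. The mean first-order generator becomes antisymmetric and is removed by an orthogonal transformation. Each remaining step has the form $1+qQ_j+O(q^2)$, with $Q_j$ bounded and $\langle Q_j|\mathcal F_{j-1}\rangle=0$.

The mean squared norm therefore grows by at most a factor $1+Cq^2$ per cell, and

$$\langle\|g_L\|^2\rangle\le Ce^{Cq^2L}.$$

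If $x_1^{\pm1},x_2^{\pm1}$ are the singular values of $g_L$, then [14]

$$T_L=\sum_{a=1}^2\frac4{2+x_a^2+x_a^{-2}}\ \ge\ \frac{16}{4+\|g_L\|^2}.$$

Jensen's inequality now gives the following bound.

**Theorem 2.** *Consider model I with any fixed width $N_z\ge N_0$. Let the potentials be independent and admissible, with distributions depending only on the row. There are $C,E_0>0$ such that, for $L\ge1$ and $-E_0<E<0$,*

$$\langle T_L(E)\rangle\ge C^{-1}e^{-C|E|L},\qquad\Big\langle\int_{-E_0}^0T_L\,dE\Big\rangle\ge\frac1{CL}.\tag{31}$$

Thus the coupling between the two edges does not restore an exponential decay of the current.

### C. Effect of $t_3$ and $t_5$

Finally, place one defect of arbitrary strength $U\neq0$ on any site $i$, protected or not. The scattering equation has rank one, so Eq. (16) holds with $\hat t=U/(1+UG_{ii})$, where $G_{ii}(E)=G_0^+(i,i)$ is real and analytic near $E=0$. Equation (17) gives

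$$\frac{1-T}T=\left[\frac{U\,|\psi_q(i)|^2}{v\,(1+UG_{ii})}\right]^2.\tag{32}$$

This is the usual transition-matrix formula, with the exact Bloch wave and the full Green's function. A vacancy corresponds to $U\to\infty$.

By the parity noted before Eq. (8), the Bloch amplitude is even in $c$ on integer columns and odd on half-integer columns. In model II it tends to $\sqrt{1-\beta^2}\,\beta^j$ on $A_{2j}$ and is $O(c^2)$ on $B_{2j+1}$. On the half-integer columns it is $-cy+O(c^3)$. Using $v^2=4D|E|+O(E^2)$, we obtain an even–odd rule.

**Theorem 3.** *In model II, as $E\to0^-$:*

1. *A defect on any row $A_{2j}$ blocks the channel, with $T=O(|E|)$.*
2. *A defect on $A_{2j+1}$ or $B_{2j}$ with $1+UG_{ii}(0)\ne0$ is transparent, with*
$$1-T=\frac{\mathfrak m_i^2}{4D}|E|+O(E^2),\qquad\mathfrak m_i=\frac{U\,y_i^2}{D\,[1+UG_{ii}(0)]}.\tag{33}$$
*Here $y_i$ is given by Eq. (5), and $G_{ii}(0)$ by Eq. (14) with $V=0$.*
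3. *A defect on $B_{2j+1}$ with $1+UG_{ii}(0)\ne0$ has $1-T=O(|E|^3)$.*

Equation (33) also holds in model I, where $\beta=0$ and only a defect on $A_0$ blocks the channel for generic $U$.

The hopping $t_3$ merely changes coefficients, but $t_5$ makes the threshold behavior alternate with depth. A defect on $A_2$ reflects totally at $E=0$, although a shallower one on $A_1$ is transparent. The blocked energy interval is very narrow, being proportional to $\beta^{4j}$. This is consistent with the numerical observation of Ref. [5] that $t_3$ and $t_5$ have little visible effect.

## IV. CONCLUSION

We have extended the analytical theory of edge transport in zigzag phosphorene from one or two defects to a finite density of defects, with all five hoppings and all bulk states retained.

If the protected sites are clean, the disordered half-plane behaves near the band top as a chain with quasi-local random masses. Its localization length diverges as $8D\mu/(\sigma^2|E|)$, and its current obeys the self-averaging $1/L$ law of Eq. (30).

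For finite ribbons the mean current decays no faster than $1/L$. For a single defect, $t_5$ produces an even–odd rule, which shows that threshold transparency fails once a protected site is perturbed.

The finite-density results are restricted to energies near the band top and to the potential ranges (9), which are sufficient but not optimal. A finite density of vacancies and the sharp coefficient for two coupled edges are not covered here.

## References

[1] A. N. Rudenko and M. I. Katsnelson, Phys. Rev. B **89**, 201408 (2014).

[2] M. Ezawa, New J. Phys. **16**, 115004 (2014).

[3] L. L. Li and F. M. Peeters, Phys. Rev. B **97**, 075414 (2018).

[4] Z. Nourbakhsh and R. Asgari, arXiv:1803.00751.

[5] M. Amini and M. Soltani, arXiv:1810.03042.

[6] M. Amini, M. Soltani, E. Ghanbari-Adivi, and M. Sharbafiun, EPL **125**, 67001 (2019).

[7] M. Amini, M. Soltani, and M. Sharbafiun, arXiv:1811.10601.

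[8] *Double-Fano resonance in a two-level quantum system coupled to zigzag phosphorene nanoribbon*, arXiv:2009.10699.

[9] H. Matsuda and K. Ishii, Prog. Theor. Phys. Suppl. **45**, 56 (1970).

[10] R. J. Rubin and W. L. Greer, J. Math. Phys. **12**, 1686 (1971); T. Verheggen, Commun. Math. Phys. **68**, 69 (1979); O. Ajanki and F. Huveneers, Commun. Math. Phys. **301**, 841 (2011).

[11] D. H. Dunlap, H.-L. Wu, and P. W. Phillips, Phys. Rev. Lett. **65**, 88 (1990).

[12] M. E. Gertsenshtein and V. B. Vasil'ev, Theory Probab. Appl. **4**, 391 (1959).

[13] J.-P. Fouque, J. Garnier, G. Papanicolaou, and K. Sølna, *Wave Propagation and Time Reversal in Randomly Layered Media* (Springer, 2007).

[14] C. W. J. Beenakker, Rev. Mod. Phys. **69**, 731 (1997).

[15] J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).

[16] E. N. Economou, *Green's Functions in Quantum Physics* (Springer, 2006).

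[17] M. I. Gordin, Soviet Math. Dokl. **10**, 1174 (1969).

[18] T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1966).

[19] H. Furstenberg and H. Kesten, Ann. Math. Stat. **31**, 457 (1960).
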